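\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Optimal Sobolev Spaces for Nonlinear Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with all endpoints, the Sobolev and Triebel--Lizorkin spaces
on which a general nonlinear differential operator is continuous, or weakly
continuous, with values in the distributions. As applications we obtain the
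optimal spaces for hyper-Jacobians of every order, for the Gauss--Kronecker
curvature and for the Gauss--Bonnet--Chern form.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The weak continuity of the Jacobian determinant and its definition as a
distribution go back to Morrey, Reshetnyak and Ball \cite{B}. Many other
nonlinear expressions have since been found to behave better than their
individual terms; see \cite{BCO,CLMS,GRS,O,SY}.

The question behind these results can be asked for any nonlinear differential
operator
\[
  T(u)=T(x,u,\nabla u,\nabla^2u,\dots),\qquad u:\bbR^n\to\bbR^N .
\]
On which Sobolev spaces does $T$ extend continuously, with values in
$\mathcal D'$?

In \cite{BCO}, Ball, Currie and Olver identified the weakly continuous
functions of $\nabla^mu$ as the null Lagrangians. In \cite{O}, Olver
introduced the hyper-Jacobians and defined them on Sobolev spaces of low
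integer order.

In \cite{BN}, Brezis and Nguyen answered the question for $\det\nabla u$. It is
continuous on $W^{s,p}$ exactly when this space embeds locally in
$W^{1-1/n,n}$. Guerra, Rai\c{t}\u{a} and Schrecker \cite{GRS} extended the
positive result to the quasiaffine functions associated with operators of
constant rank, and proved sharpness for the Jacobian.

In \cite{BJ}, Baer and Jerison showed that the optimal space for
$\det\nabla^2u$ is $W^{2-2/n,n}$. They predicted that hyper-Jacobians of order
$m$ and degree $r$ are continuous on $W^{m-m/r,r}$. Tu, Wu and Qiu \cite{TWQ}
confirmed this. They proved optimality for $m=1,2$, but for $m\ge3$ only under
additional conditions.

These optimality theorems rest on identities and counterexamples made for one
family of operators. Here we give a necessary and sufficient condition for a
general operator, which need not be polynomial, homogeneous or a null
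Lagrangian.

Write $u^a_\alpha$ for the variable that stands for $\partial^\alpha u^a$. Let
$\rho\in\{-\infty,0,1,2,\dots\}$. We call $u^a_\alpha$ \emph{low} if
$|\alpha|\le\rho$ and \emph{high} otherwise. Let $\mathcal T_\rho$ be the class
of real polynomials in finitely many high variables whose coefficients are
$C^\infty$ functions of $x\in\bbR^n$ and of the low variables. Thus
$\mathcal T_{-\infty}$ consists of all differential polynomials with smooth
coefficients.

We work in the Triebel--Lizorkin spaces $F^s_{p,q}$. Recall that
$W^{s,p}=F^s_{p,2}$ for integer $s\ge0$, that $W^{s,p}=F^s_{p,p}$ for all other
$s>0$, and that $F^s_{p,2}$ is always the Bessel potential space. When
$\rho=-\infty$, every condition involving $W^{\rho,\infty}$ is to be omitted.

\begin{Definition}
Let $T\in\mathcal T_\rho$, and consider sequences
$u_\nu\in C^\infty(\bbR^n;\bbR^N)$ that are bounded in $W^{\rho,\infty}_{\loc}$.
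We call $T$ \emph{continuous} on $F^s_{p,q}\cap W^{\rho,\infty}$ if $T(u_\nu)$
converges in $\mathcal D'$ whenever $u_\nu$ converges in $F^s_{p,q,\loc}$. We
call $T$ \emph{weakly continuous} there if $T(u_\nu)$ converges in
$\mathcal D'$ whenever $u_\nu$ is bounded in $F^s_{p,q,\loc}$ and converges in
$\mathcal D'$.
\end{Definition}

In either case, interlacing two sequences shows that $\lim T(u_\nu)$ depends
only on $u=\lim u_\nu$. This limit defines $T(u)$.

Our condition is read off from the first variation. For
$\psi\in C_c^\infty(\bbR^n)$ put $I_\psi(u)=\int T(u)\psi\,dx$. Integration by
parts gives
\begin{equation}\label{eq:var}
  \frac{d}{dt}I_\psi(u+tv)\Big|_{t=0}=\int v\cdot E(u;\psi)\,dx,
\end{equation}
where the components of $E$ are
\[
  E_a(u;\psi)
  =\sum_\alpha(-\partial)^\alpha\Big(\psi\,\frac{\partial T}{\partial u^a_\alpha}(u)\Big)
  =:\sum_\gamma E_{a,\gamma}(u)\,\partial^\gamma\psi .
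\]
Up to sign, the $E_{a,\gamma}\in\mathcal T_\rho$ are the higher Euler
expressions of $T$; see \cite[Chapter 5]{O2}.

\begin{Definition}
Let $l\ge2$. A tuple $(m_2,\dots,m_l)$ is a \emph{pattern} of $T$ if
\[
  \frac{\partial^{\,l-1}E_{a,\gamma}}
  {\partial u^{a_2}_{\alpha_2}\cdots\partial u^{a_l}_{\alpha_l}}\not\equiv0
\]
for some $a,\gamma,a_i$ and some $\alpha_i$ with $|\alpha_i|=m_i$. With
$\max\emptyset=-\infty$, set
\begin{align*}
 d_l&=\max\{m_2+\cdots+m_l:\ (m_2,\dots,m_l)\text{ is a pattern}\},\\
 e_l&=\max\{m_{l+1}:\ (m_2,\dots,m_{l+1})\text{ is a pattern and }
       m_2+\cdots+m_l=d_l\}.
\end{align*}
\end{Definition}

Permutations and nonempty subtuples of patterns are patterns, and
$d_l+e_l\le d_{l+1}$. If $\rho=-\infty$, only finitely many $d_l$ are finite. If
$\rho\ge0$, then $d_l-l\rho$ is bounded above.

\begin{Theorem}\label{thm:main}
Let $T\in\mathcal T_\rho$, $1<p<\infty$, $1\le q\le\infty$ and
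$s>\max\{\rho,0\}$. Put
\[
  \tau=\max\{\rho,\ s-n/p\},\qquad \kappa=s-\tau>0 .
\]
Then $T$ is continuous on $F^s_{p,q}\cap W^{\rho,\infty}$ if and only if the
following hold for every $l\ge2$.
\begin{itemize}
\item[(a)] $d_l\le ls$. If $d_l=ls$, then $q\le l$. If $d_l=ls$ and $e_l\ge s$,
then $q\le2$.
\item[(b)] $d_l\le l\tau+p\kappa$. If $d_l=l\tau+p\kappa$ and $\tau>\rho$, then
$e_l<\tau$.
\end{itemize}
\end{Theorem}

Condition (a) rules out oscillation and condition (b) rules out concentration.
For a differential polynomial, the two bounds on $d_l$ say that
\[
  s\ge\max_{l\ge2}\Big\{\frac{d_l}{l}+n\Big(\frac1p-\frac1l\Big)_+\Big\}.
\]

Given $m\ge1$, $2\le r\le n$ and strictly increasing maps
$\iota_1,\dots,\iota_m$ from $\{1,\dots,r\}$ to $\{1,\dots,n\}$, the associated
hyper-Jacobian of order $m$ and degree $r$ is
\[
 \mathcal J(f_1,\dots,f_r)=\sum_{\pi_1,\dots,\pi_m\in S_r}
 \sgn\pi_1\cdots\sgn\pi_m\prod_{i=1}^r
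 \partial_{\iota_1(\pi_1(i))}\cdots\partial_{\iota_m(\pi_m(i))}f_i .
\]
In the corollaries we assume $1<p<\infty$ and $1\le q\le\infty$.

\begin{Corollary}\label{cor:hyper}
Let $T\not\equiv0$ be a linear combination of hyper-Jacobians
$\mathcal J(u^{a_1},\dots,u^{a_r})$ of order $m$ and degree $r$, and let $s>0$.
Then $T$ is continuous on $F^s_{p,q}$ if and only if
\[
  s\ge m-\frac mr+n\Big(\frac1p-\frac1r\Big)_+,
  \qquad\text{and}\qquad q\le r\ \text{ if }\ s=m-\frac mr .
\]
\end{Corollary}

For $W^{s,p}$ this is exactly the range of the embedding
$W^{s,p}_{\loc}\subset W^{m-m/r,r}_{\loc}$. So the space predicted by Baer and
Jerison is optimal for every $m$, with no additional condition.

The next two operators are not polynomial. The first is the Gauss--Kronecker
curvature of a graph, multiplied by the area element.

\begin{Corollary}\label{cor:gauss}
Let $n\ge2$, $N=1$ and $s>1$. The operator
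\[
  T(u)=(1+|\nabla u|^2)^{-(n+1)/2}\det\nabla^2u
\]
is continuous on $F^s_{p,q}\cap W^{1,\infty}$ if and only if
\[
  s\ge\frac{2n}{n+1},\qquad p(s-1)\ge n-1,\qquad\text{and}\qquad
  q\le n+1\ \text{ if }\ s=\frac{2n}{n+1}.
\]
\end{Corollary}

By the embeddings between H\"older and Triebel--Lizorkin spaces, the threshold
for $C^{1,\beta}$ graphs is therefore $\beta=(n-1)/(n+1)$. For surfaces it is
$1/3$, whereas the Jacobian of an arbitrary H\"older map of the plane needs the
exponent $1/2$.

\begin{Corollary}\label{cor:euler}
Let $n=2k\ge4$ and $s>0$. For $u$ with values in the symmetric $n\times n$
matrices, let
\[
  T(u)=\sqrt{\det g}\;\delta^{i_1\cdots i_n}_{j_1\cdots j_n}
  R_{i_1i_2}{}^{j_1j_2}\cdots R_{i_{n-1}i_n}{}^{j_{n-1}j_n}
\]
be the Gauss--Bonnet--Chern density of the metric $g=\exp u$. Then $T$ is
continuous on $F^s_{p,q}\cap L^\infty$ if and only if
\[
  s\ge2-\frac2k,\qquad sp\ge n-1,\qquad\text{and}\qquad
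  q\le k\ \text{ if }\ s=2-\frac2k .
\]
\end{Corollary}

In dimension four the extreme case is $W^{1,3}\cap L^\infty$. In general the
corollary covers $C^{1,\beta}$ metrics with $\beta>1-4/n$. For comparison, Behr
and Olbermann \cite{BO} treat this form for connections of class $C^{0,\beta}$
with $\beta>1-2/n$.

The same numbers decide weak continuity.

\begin{Theorem}\label{thm:weak}
In the setting of Theorem~\ref{thm:main}, $T$ is weakly continuous on
$F^s_{p,q}\cap W^{\rho,\infty}$ if and only if
$d_l<\min\{ls,\ l\tau+p\kappa\}$ for every $l\ge2$.
\end{Theorem}

Section 2 contains the proofs. For sufficiency we telescope $I_\psi$ along the
dyadic scales, as Meyer \cite{M} did for composition operators. This replaces
the extension to a higher dimensional space used in \cite{BN,BJ}. We then bound
the whole series pointwise by one maximal function, cutting it at a scale that
depends on the point, in the manner of Hedberg \cite{H}. For necessity we use
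lacunary sums, as in \cite{BN,BJ}, and remove the interactions between scales
by the standard device of averaging over signs. Constants implicit in
$\lesssim$, $\asymp$ and $O(\cdot)$ never depend on the frequency parameters.

\section{Proof of the Main Results}

Throughout, $X=F^s_{p,q}(\bbR^n)$, and $K\ge\max\{\rho,0\}$ is an integer that
bounds the orders of all variables occurring in $T$ and in the $E_{a,\gamma}$.

Let $\hat f(\zeta)=\int f(x)e^{-\ii x\cdot\zeta}dx$. Fix a real radial Schwartz
function $\varphi$ with $\hat\varphi=1$ on $\{|\zeta|\le1\}$ and
$\hat\varphi=0$ outside $\{|\zeta|\le2\}$. Let $S_j$ be convolution with
$2^{jn}\varphi(2^j\cdot)$, and put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$.
Then
\[
  \|f\|_X=\big\|(2^{js}\Delta_jf)_{j\ge0}\big\|_{L^p(\ell^q)} .
\]
The Hardy--Littlewood maximal operator is denoted by $M$. Besides the identity
$F^m_{p,2}=W^{m,p}$ for $m=0,1,2,\dots$, we need three standard facts.

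\begin{Proposition}[see \cite{RS,T}]\label{prop:tl}
Let $s\in\bbR$, $1<p<\infty$ and $1\le q\le\infty$.
\begin{itemize}
\item[(i)] $\partial^\alpha$ is bounded from $F^s_{p,q}$ to
$F^{s-|\alpha|}_{p,q}$.
\item[(ii)] If finitely many Schwartz functions $f_j$, $j\ge0$, satisfy
$\supp\hat f_j\subset\{c^{-1}2^j\le|\zeta|\le c2^j\}$, then
$\|\sum_jf_j\|_{F^s_{p,q}}\le C\|(2^{js}f_j)_j\|_{L^p(\ell^q)}$, where
$C=C(c,n,s,p,q)$.
\item[(iii)] Multiplication by a function in $C_c^\infty$ is bounded on
$F^s_{p,q}$, and is compact from $F^s_{p,q}$ to $F^{s'}_{p,q}$ for $s'<s$.
\end{itemize}
\end{Proposition}

Sufficiency will come from the following pointwise estimate.

\begin{Lemma}\label{lm:point}
Assume (a) and (b). Let $\psi\in C_c^\infty$. Let $u_\nu\in C_c^\infty$ be
bounded in $W^{\rho,\infty}$, with $\sum_\nu\|u_{\nu+1}-u_\nu\|_X<\infty$. Put
$u_{\nu,j,t}=S_{j-1}u_\nu+t\Delta_ju_\nu$. Then there is $G\in L^p_{\loc}$ such
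that, almost everywhere,
\[
  \sum_{j\ge1}\ \sup_{\nu}\sup_{0\le t\le1}
  |\Delta_ju_\nu|\,|E(u_{\nu,j,t};\psi)|\lesssim G^p\,\mathbf 1_{\supp\psi}.
\]
\end{Lemma}

\begin{proof}
Define
\[
  g_j=\sup_\nu\sum_{|\alpha|\le K}2^{j(s-|\alpha|)}|\partial^\alpha\Delta_ju_\nu| .
\]
Since $\sup_\nu|f_\nu|\le|f_1|+\sum_\nu|f_{\nu+1}-f_\nu|$ for any functions
$f_\nu$, Proposition~\ref{prop:tl}(i) gives $(g_j)\in L^p(\ell^q)$. Bernstein's
inequalities and the bounds on $u_\nu$ in $X$ and in $W^{\rho,\infty}$ give
\[
  g_j\lesssim\min\{2^{jn/p},2^{j(s-\rho)}\}=2^{j\kappa}.
\]
If $s$ is an integer and $q\le2$, put
$G_0=\sum_{|\alpha|=s}M(\sup_\nu|\partial^\alpha u_\nu|)$. This function is in
$L^p$, because $X\subset W^{s,p}$ in that case. Otherwise put $G_0=0$. Let
\[
  G=1+\|(g_j)\|_{\ell^q}+G_0 .
\]
Fix $x\in\supp\psi$ with $G(x)<\infty$; all functions below are evaluated at
$x$. Define the real number $j_0\ge0$ by $2^{\kappa j_0}=G$, and write
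\[
  j=j'+j'',\qquad j'=\min\{j,j_0\}.
\]
Then $g_j\lesssim2^{\kappa j'}$, and hence
\begin{equation}\label{eq:top}
  |\Delta_ju_\nu|\le2^{-js}g_j\lesssim2^{-\tau j'-sj''}.
\end{equation}
For $|\alpha|=m\le K$ we have
\[
  |\partial^\alpha u_{\nu,j,t}|\le\sum_{i=0}^j2^{i(m-s)}g_i
  \lesssim\sum_{0\le i\le j'}2^{i(m-\tau)}
  +2^{j_0(m-\tau)}\sum_{j_0<i\le j}2^{(i-j_0)(m-s)} .
\]
Summing the geometric series,
\begin{equation}\label{eq:low}
  |\partial^\alpha u_{\nu,j,t}|\lesssim2^{(m-\tau)_+j'+(m-s)_+j''}\cdot
  \begin{cases}1+j',&m=\tau,\\ 1+j'',&m=s,\\ 1,&\text{otherwise}.\end{cases}
\end{equation}

For $j>j_0$ there are sharper bounds. Put $y_j=g_j/G$ and, for $m>s$,
\[
  y_j(m)=G^{-1}\sum_{i=0}^j2^{-(j-i)(m-s)}g_i .
\]
By Young's inequality these sequences have $\ell^q$ norm $O(1)$. For $j>j_0$,
\begin{equation}\label{eq:fine}
\begin{aligned}
  |\Delta_ju_\nu|&\le2^{-\tau j_0-sj''}y_j,\\
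  |\partial^\alpha u_{\nu,j,t}|&\le2^{(m-\tau)j_0+(m-s)j''}y_j(m)
     &&\text{if }m>s,\\
  |\partial^\alpha u_{\nu,j,t}|&\lesssim G_0\le2^{(m-\tau)j_0}
     &&\text{if }m=s\text{ and }q\le2 .
\end{aligned}
\end{equation}

Now write each $E_{a,\gamma}$ as a sum of terms
$b\,u^{a_1}_{\alpha_1}\cdots u^{a_k}_{\alpha_k}$, $k\ge0$, with distinct
monomials in the high variables and with coefficients $b\not\equiv0$ that depend
on $x$ and the low variables. Fix one term and put $m_i=|\alpha_i|>\rho$. If
$k\ge1$, then $(m_1,\dots,m_k)$ is a pattern. The functions $u_{\nu,j,t}$ are
bounded in $W^{\rho,\infty}$, so $b$ stays bounded along them on $\supp\psi$.
It is therefore enough to prove $\sum_jP_j\lesssim G^p$ for
\[
  P_j=\sup_{\nu,t}\,|\Delta_ju_\nu|\prod_{i=1}^k|\partial^{\alpha_i}u_{\nu,j,t}| .
\]
By \eqref{eq:top} and \eqref{eq:low},
\begin{equation}\label{eq:Pj}
  P_j\lesssim2^{Bj'}(1+j')^{z'}\cdot2^{Aj''}(1+j'')^{z''},
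\end{equation}
where
\[
  B=-\tau+\sum_i(m_i-\tau)_+,\qquad A=-s+\sum_i(m_i-s)_+,
\]
and $z'$, $z''$ count the indices with $m_i=\tau$ and $m_i=s$, respectively.

We claim that
\begin{equation}\label{eq:B}
  2^{Bj'}(1+j')^{z'}\lesssim2^{p\kappa j'} .
\end{equation}
Let $l-1$ be the number of indices with $m_i>\tau$. If $l=1$, then
$B=\kappa-s<p\kappa$. If $l\ge2$, then $B\le d_l-l\tau\le p\kappa$ by (b). So
\eqref{eq:B} can fail only if $B=p\kappa$ and $z'>0$. In that case the entries
$m_i>\tau$ add up to $d_l=l\tau+p\kappa$, and a further entry equal to $\tau$
shows that $\tau>\rho$ and $e_l\ge\tau$. This contradicts (b), and the claim
follows.

By \eqref{eq:Pj} and \eqref{eq:B},
$\sum_{j\le j_0}P_j\lesssim2^{p\kappa j_0}=G^p$. For the remaining terms, let
$h-1$ be the number of indices with $m_i>s$. If $h=1$, then $A=-s<0$. If
$h\ge2$, then $A\le d_h-hs\le0$ by (a). When $A<0$, \eqref{eq:Pj} and
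\eqref{eq:B} give $\sum_{j>j_0}P_j\lesssim G^p$.

Finally, let $A=0$. Then the entries $m_i>s$ add up to $d_h=hs$. By (a) we have
$q\le h$, and also $q\le2$ if $z''>0$. Apply \eqref{eq:fine} to $\Delta_ju_\nu$
and to the factors with $m_i\ge s$, and apply \eqref{eq:low} to the others.
With \eqref{eq:B} this yields
\[
  \sum_{j>j_0}P_j\lesssim G^p\sum_jy_j\prod_{i:\,m_i>s}y_j(m_i)\lesssim G^p .
\]
The last step is H\"older's inequality for $h$ sequences in
$\ell^q\subset\ell^h$.
\end{proof}

For necessity we use the higher variations. Given $u_0\in C^\infty$,
$\psi\in C_c^\infty$ and indices $a_1,\dots,a_l$, put
\begin{equation}\label{eq:Phi}
  \Phi(t)=I_\psi\Big(u_0+\sum_{i=1}^lt_if_i\mathbf e_{a_i}\Big),\qquad
  \Lambda_l(f_1,\dots,f_l)=\partial_{t_1}\cdots\partial_{t_l}\Phi(0).
\end{equation}
Here the $f_i$ are real functions and $(\mathbf e_a)$ is the standard basis of
$\bbR^N$. Differentiating \eqref{eq:var}, we find
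\begin{equation}\label{eq:Lambda}
  \Lambda_l(f_1,\dots,f_l)=\sum_{\alpha_2,\dots,\alpha_l}\int
  c_{\alpha_2,\dots,\alpha_l}\,f_1\,
  \partial^{\alpha_2}f_2\cdots\partial^{\alpha_l}f_l\,dx,
\end{equation}
where
\[
  c_{\alpha_2,\dots,\alpha_l}=\sum_\gamma\partial^\gamma\psi\;
  \frac{\partial^{\,l-1}E_{a_1,\gamma}}
  {\partial u^{a_2}_{\alpha_2}\cdots\partial u^{a_l}_{\alpha_l}}(u_0)
  \in C_c^\infty .
\]
We use \eqref{eq:Lambda} for complex $f_i$ as well. A coefficient vanishes
unless $(|\alpha_2|,\dots,|\alpha_l|)$ is a pattern. Conversely, the derivatives
of $u_0$ and $\psi$ at a point can be prescribed freely up to any finite order.
So for each pattern we can choose $u_0$, $\psi$ and the $a_i$ in such a way that
a coefficient with that pattern is nonzero at some point. After a translation we
take this point to be the origin.

\begin{Lemma}\label{lm:poly}
Suppose that $T$ is continuous on $X\cap W^{\rho,\infty}$. Let
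$f_1^J,\dots,f_l^J$, $J\ge1$, be Schwartz functions that are bounded in $X$. If
$\rho\ge0$, suppose also that for some $c,C>0$,
\begin{equation}\label{eq:small}
  \|f_i^J\|_{W^{\rho,\infty}}\le C2^{-cJ},\qquad
  \|f_i^J\|_{W^{K,\infty}}\le C2^{CJ}.
\end{equation}
Then $\sup_J|\Lambda_l(f_1^J,\dots,f_l^J)|<\infty$.
\end{Lemma}

\begin{proof}
By multilinearity we may assume that the $f_i^J$ are real. Let $\Phi_J$ be the
corresponding function \eqref{eq:Phi}. There is $\delta\in(0,1)$ such that the
$\Phi_J$ are uniformly bounded on $\{|t|\le\delta\}$. Otherwise
$|\Phi_{J_\nu}(t_\nu)|\to\infty$ for some $J_\nu$ and some $t_\nu\to0$, which
contradicts the continuity of $T$.

If $\rho=-\infty$, the $\Phi_J$ are polynomials of bounded degree. If
$\rho\ge0$, take an integer $k>l$, and replace each coefficient of $T$ by its
Taylor polynomial of degree $k-1$ in the low variables, centered at those of
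$u_0$. By \eqref{eq:small}, for $|t|\le1$ the remainders are
$O(|t|^k2^{-ckJ})$ on $\supp\psi$. The monomials in the high variables that
multiply them are $O(2^{C'J})$, with $C'$ independent of $k$. Fix $k$ with
$ck\ge C'$.

In both cases $\Phi_J(t)=\Pi_J(t)+O(|t|^k)$ uniformly in $J$, where $k>l$ and
the $\Pi_J$ are polynomials of bounded degree. These polynomials are uniformly
bounded on $\{|t|\le\delta\}$, so their coefficients are bounded. The
coefficient of $t_1\cdots t_l$ is $\Lambda_l(f_1^J,\dots,f_l^J)$.
\end{proof}

Our test functions are wave packets. Fix a Schwartz function $\phi\ge0$ with
$\phi(0)=1$ and $\supp\hat\phi\subset\{|\zeta|\le1\}$. For $|\xi|\ge2$ and
$1\le\omega\le\lambda$, put
\[
  w_{\xi,\lambda,\omega}(x)=e^{\ii\lambda\xi\cdot x}\phi(\omega x).
\]
Its spectrum lies in an annulus $|\zeta|\asymp\lambda$. Hence
\begin{equation}\label{eq:wnorm}
  \|w_{\xi,\lambda,\omega}\|_X\lesssim\lambda^s\omega^{-n/p},\qquad
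  \|w_{\xi,\lambda,\omega}\|_{W^{m,\infty}}\lesssim\lambda^m .
\end{equation}

\begin{Lemma}\label{lm:wave}
Let $l\ge2$. In each of the two statements below one can choose $u_0$, $\psi$,
the $a_i$, and vectors $\xi_1,\dots,\xi_l,\eta$ of length at least $2$, so that
the formulas hold for all $L\ge1$ with errors uniform in $L$. We write
$w_i=w_{\xi_i,\lambda,\omega}$.
\begin{itemize}
\item[(i)] If $d_l\ge0$, there is $P\ne0$ such that for
$L\le\omega\le\lambda/L$,
\begin{equation}\label{eq:w1}
  \Lambda_l(w_1,\dots,w_l)=\lambda^{d_l}\omega^{-n}\big(P+O(L^{-1})\big).
\end{equation}
\item[(ii)] If $e_l\ge0$, there are $Q,Q'\ne0$ such that, for $\mu\ge L^2$ and
$\lambda\ge\mu^{K+2}$, we have with $\omega=L$
\begin{equation}\label{eq:w2}
  \Lambda_{l+1}(e^{-\ii\mu\eta\cdot x}w_1,w_2,\dots,w_l,w_{\eta,\mu,L})
  =\lambda^{d_l}\mu^{e_l}\omega^{-n}\big(Q+O(L^{-1})\big),
\end{equation}
and with $\omega=\lambda/L$
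\begin{equation}\label{eq:w3}
  \Lambda_{l+1}(w_1,\dots,w_l,w_{\eta,\mu,\mu/L})
  =\lambda^{d_l}\mu^{e_l}\omega^{-n}\big(Q'+O(L^{-1})\big).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\vec\alpha=(\alpha_2,\dots,\alpha_l)$, $|\vec\alpha|=\sum_i|\alpha_i|$
and $(\ii\vec\xi\,)^{\vec\alpha}=\prod_{i\ge2}(\ii\xi_i)^{\alpha_i}$. We always
take $\xi_1=-(\xi_2+\cdots+\xi_l)$. By the Leibniz rule,
\begin{equation}\label{eq:leib}
  \partial^\alpha w_{\xi,\lambda,\omega}(x)
  =\lambda^{|\alpha|}e^{\ii\lambda\xi\cdot x}
  \Big[(\ii\xi)^\alpha\phi(\omega x)
  +O\Big(\frac\omega\lambda(1+\omega|x|)^{-n-2}\Big)\Big].
\end{equation}

(i) Choose $u_0,\psi,a_i$ so that the homogeneous polynomial
\[
  P_0=\sum_{|\vec\alpha|=d_l}c_{\vec\alpha}(0)(\ii\vec\xi\,)^{\vec\alpha}
\]
does not vanish identically. Then choose $\xi_2,\dots,\xi_l$ with $P_0\ne0$ and
$|\xi_i|\ge2$ for $1\le i\le l$. Insert \eqref{eq:leib} in \eqref{eq:Lambda}.
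The exponentials cancel, and the main term is
$\lambda^{d_l}\omega^{-n}P_0\int\phi^l$. Relative to
$\lambda^{d_l}\omega^{-n}$, the terms with $|\vec\alpha|<d_l$ are
$O(1/\lambda)$, the errors from \eqref{eq:leib} are $O(\omega/\lambda)$, and
replacing $c_{\vec\alpha}(x)$ by $c_{\vec\alpha}(0)$ costs $O(1/\omega)$.

(ii) The nonzero coefficients $c_{\vec\alpha,\beta}$ of $\Lambda_{l+1}$ have
$|\vec\alpha|\le d_l$ and $|\beta|\le K$, and they have $|\beta|\le e_l$ if
$|\vec\alpha|=d_l$. As before we arrange that
\[
  Q_0=\sum_{|\vec\alpha|=d_l,\ |\beta|=e_l}
  c_{\vec\alpha,\beta}(0)(\ii\vec\xi\,)^{\vec\alpha}(\ii\eta)^\beta\ne0 .
\]
We measure errors relative to $\lambda^{d_l}\mu^{e_l}\omega^{-n}$. In both
formulas the terms with $|\vec\alpha|<d_l$ are $O(\mu^K/\lambda)$, and those
with $|\vec\alpha|=d_l$ and $|\beta|<e_l$ are $O(1/\mu)$.

In \eqref{eq:w2} no derivative falls on the first function and all exponentials
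cancel. The argument of (i) gives $Q=Q_0\int\phi^{l+1}$, with further errors
$O(L/\mu)+O(1/L)$. In \eqref{eq:w3} we use instead
\[
  \partial^\beta w_{\eta,\mu,\mu/L}(x)
  =\mu^{|\beta|}\big[(\ii\eta)^\beta+O(1/L)+O(\mu|x|)\big].
\]
This gives $Q'=Q_0\int\phi^l$, with further errors $O(1/L)+O(\mu L/\lambda)$.
Under our assumptions on $\mu$ and $\lambda$, all these errors are $O(1/L)$.
\end{proof}

From now on $L$ is fixed so large that each error in Lemma~\ref{lm:wave} is at
most half the modulus of $P$, $Q$ or $Q'$, respectively. Then no cancellation
occurs when these expressions are added with positive weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Assume (a) and (b). Let the smooth functions $u_\nu$ be
bounded in $W^{\rho,\infty}_{\loc}$ and convergent in $X_{\loc}$, and fix
$\psi$. Multiplying by a cutoff equal to $1$ near $\supp\psi$, we may assume
that $u_\nu\in C_c^\infty$, that $u_\nu$ is bounded in $W^{\rho,\infty}$, and
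that $u_\nu\to u$ in $X$. Since $S_ju_\nu\to u_\nu$ in $W^{K,\infty}$ as
$j\to\infty$,
\begin{equation}\label{eq:tele}
  I_\psi(u_\nu)=I_\psi(S_0u_\nu)
  +\sum_{j\ge1}\big[I_\psi(S_ju_\nu)-I_\psi(S_{j-1}u_\nu)\big].
\end{equation}
By \eqref{eq:var}, the $j$th bracket equals
\[
  \int_0^1\!\!\int\Delta_ju_\nu\cdot E(u_{\nu,j,t};\psi)\,dx\,dt .
\]
For fixed $j$ we have $S_ju_\nu\to S_ju$ in $W^{K,\infty}$, so each term of
\eqref{eq:tele} converges as $\nu\to\infty$. If
$\sum_\nu\|u_{\nu+1}-u_\nu\|_X<\infty$, Lemma~\ref{lm:point} provides a summable
majorant independent of $\nu$. Therefore
\[
  \lim_{\nu\to\infty}I_\psi(u_\nu)=\lim_{j\to\infty}I_\psi(S_ju).
\]
Every subsequence of $(u_\nu)$ has a further subsequence with summable
differences, and the right side does not depend on it. So $I_\psi(u_\nu)$
converges for every $\psi$.

\emph{Necessity.} Assume that $T$ is continuous, and let $d_l\ge0$. Below, $J$
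is a large integer and $\sum_j$ runs over $J<j\le2J$.

\emph{Step 1: the bounds on $d_l$.} Let $0\le\theta<p\kappa/n$, and note that
$p\kappa/n\le1$. Put $\lambda=2^J$, $\omega=L\lambda^\theta$ and
\[
  f_i=\lambda^{-s}\omega^{n/p}w_{\xi_i,\lambda,\omega}.
\]
By \eqref{eq:wnorm} these functions are bounded in $X$. They satisfy
\eqref{eq:small}, because $\rho-s+\theta n/p<\rho-\tau\le0$. By \eqref{eq:w1},
\[
  |\Lambda_l(f_1,\dots,f_l)|\asymp\lambda^{d_l-ls+\theta n(l/p-1)} .
\]
By Lemma~\ref{lm:poly} the exponent is not positive. Taking $\theta=0$ gives
$d_l\le ls$, and letting $\theta\to p\kappa/n$ gives $d_l\le l\tau+p\kappa$.

These bounds hold for all $l$, and $d_l+e_l\le d_{l+1}$. So $d_l=ls$ implies
$e_l\le s$, and $d_l=l\tau+p\kappa$ implies $e_l\le\tau$.

\emph{Step 2: if $d_l=ls$, then $q\le l$.} Let $\epsilon_{i,j}$, $i<l$, be
independent random signs, and let $\epsilon_{l,j}=\prod_{i<l}\epsilon_{i,j}$.
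The expectation of $\prod_{i\le l}\epsilon_{i,j_i}$ is $1$ if all $j_i$ are
equal, and $0$ otherwise. Put
\[
  f_i=J^{-1/q}\sum_j\epsilon_{i,j}2^{-js}w_{\xi_i,2^j,L}.
\]
Uniformly in the signs, $\|f_i\|_X\lesssim1$ by Proposition~\ref{prop:tl}(ii),
and \eqref{eq:small} holds because $s>\rho$. By \eqref{eq:w1},
\[
  |\mathbb E\,\Lambda_l(f_1,\dots,f_l)|
  =J^{-l/q}\Big|\sum_j2^{-jls}
  \Lambda_l(w_{\xi_1,2^j,L},\dots,w_{\xi_l,2^j,L})\Big|
  \gtrsim J^{1-l/q}.
\]
For each $J$, some choice of signs gives $|\Lambda_l|\gtrsim J^{1-l/q}$. Thus
$q\le l$ by Lemma~\ref{lm:poly}.

\emph{Step 3: if $d_l=ls$ and $e_l=s$, then $q\le2$.} Let
$\lambda=2^{2J(K+2)}$ and let $\epsilon_j$ be independent random signs. Put
$f_i=\lambda^{-s}w_{\xi_i,\lambda,L}$ for $2\le i\le l$, and
\begin{align*}
  f_1&=\lambda^{-s}J^{-1/2}\sum_j\epsilon_je^{-\ii2^j\eta\cdot x}
       w_{\xi_1,\lambda,L},\\
  f_{l+1}&=J^{-1/q}\sum_j\epsilon_j2^{-js}w_{\eta,2^j,L}.
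\end{align*}
The spectrum of $f_1$ lies in an annulus $|\zeta|\asymp\lambda$. We apply
Proposition~\ref{prop:tl}(ii) first in $X$ and then in $F^0_{p,2}=L^p$, and get
\[
  \|f_1\|_X\lesssim J^{-1/2}\Big\|\sum_j\epsilon_jw_{-\eta,2^j,L}\Big\|_{L^p}
  \lesssim1 .
\]
The other functions are bounded in $X$ as before, and all of them satisfy
\eqref{eq:small}. Taking the expectation leaves only the diagonal terms, so
\eqref{eq:w2} with $\mu=2^j$ gives
\[
  |\mathbb E\,\Lambda_{l+1}(f_1,\dots,f_{l+1})|\gtrsim J^{1/2-1/q}.
\]
Thus $q\le2$ by Lemma~\ref{lm:poly}.

\emph{Step 4: if $d_l=l\tau+p\kappa$ and $\tau>\rho$, then $e_l\ne\tau$.}
Suppose that $e_l=\tau$. Since $\tau>\rho$, we have $\tau=s-n/p$ and
$d_l=l\tau+n$. With $\lambda$ as in Step 3, put
\[
  f_i=\lambda^{-\tau}w_{\xi_i,\lambda,\lambda/L}\quad(i\le l),\qquad
  f_{l+1}=J^{-1/p}\sum_j2^{-j\tau}w_{\eta,2^j,2^j/L}.
\]
These functions satisfy \eqref{eq:small} because $\tau>\rho$, and
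$f_1,\dots,f_l$ are bounded in $X$ by \eqref{eq:wnorm}. Moreover,
\[
  \sum_j2^{jn/p}\phi(2^jx/L)\lesssim
  \begin{cases}
   2^{2Jn/p},&|x|\le2^{-2J},\\
   |x|^{-n/p},&2^{-2J}<|x|\le2^{-J},\\
   2^{Jn/p}(2^J|x|)^{-n},&|x|>2^{-J}.
  \end{cases}
\]
The right side has $L^p$ norm $O(J^{1/p})$, so $\|f_{l+1}\|_X\lesssim1$ by
Proposition~\ref{prop:tl}(ii). But \eqref{eq:w3} gives
\[
  |\Lambda_{l+1}(f_1,\dots,f_{l+1})|\gtrsim J^{1-1/p}\to\infty,
\]
which contradicts Lemma~\ref{lm:poly}. Steps 1--4 prove (a) and (b).
\end{proof}

Each corollary now reduces to finding the patterns.

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
The symbol of $\mathcal J$ is a constant times a product of $m$ minors of order
$r$ of the matrix with columns $\xi_1,\dots,\xi_r$. If
$\xi_0+\xi_1+\cdots+\xi_r=0$, then replacing one column by $\xi_0$ changes the
sign of each minor. Hence
\[
  \int\psi\,\mathcal J(f_1,\dots,f_r)\,dx
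  =(-1)^m\int f_1\,\mathcal J(\psi,f_2,\dots,f_r)\,dx,
\]
and similarly in the other arguments. So every monomial of $E_{a,\gamma}$ is a
product of $r-1$ derivatives of order exactly $m$. The $E_{a,\gamma}$ do not all
vanish, since otherwise $I_\psi(u)=I_\psi(0)=0$ for all $u$ and $\psi$.

It follows that $d_l=m(l-1)$ for $2\le l\le r$, that $d_l=-\infty$ for $l>r$,
and that $e_r=-\infty$. Take $\rho=-\infty$. The bounds in (a) and (b) read
\[
  s\ge m-\frac ml,\qquad s\ge m-\frac ml+\frac np-\frac nl .
\]
Both right sides increase strictly with $l$. So only $l=r$ matters, and
Theorem~\ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Here $\rho=1$. Let $a(y)=(1+|y|^2)^{-(n+1)/2}$. The matrix $\cof\nabla^2u$ is
symmetric and divergence free, and its product with $\nabla^2u$ is
$\det\nabla^2u$ times the identity. So the linearization of $T$ at $u$ is the
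symmetric operator $v\mapsto\dive(a(\nabla u)\cof\nabla^2u\,\nabla v)$, and
\[
  E(u;\psi)=a(\nabla u)\cof\nabla^2u:\nabla^2\psi
  +\det\nabla^2u\;(\nabla a)(\nabla u)\cdot\nabla\psi .
\]
Every pattern has entries $1$ or $2$, and at most $n$ of them equal $2$. Since
$\nabla a\not\equiv0$, the tuple of $n$ twos is a pattern. Thus
\[
  d_l\le l-1+\min\{l-1,n\},\qquad\text{with equality for }l\le n+1 .
\]
The ratio $d_l/l$ attains its maximum $2n/(n+1)$ only at $l=n+1$, and
$e_{n+1}\le1<s$. So (a) says that $s\ge2n/(n+1)$, with $q\le n+1$ in the case of
equality.

Next, $\max_l(d_l-l)=n-1$. If $\tau=1$, then (b) says that $p(s-1)\ge n-1$. If
$\tau>1$, then $p(s-1)>n=p\kappa$, and (b) holds with strict inequalities.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euler}]
Here $\rho=0$. A variation $v$ of $u$ produces the variation $h=D\exp(u)v$ of
$g$. It changes $R_{ij}{}^{ab}$ by a nonzero constant times
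$\nabla_{[i}\nabla^{[a}h_{j]}^{b]}$, plus terms without derivatives of $h$. We
integrate by parts twice and use the second Bianchi identity. The first
variation of $I_\psi$ becomes
\[
  c\int\sqrt{\det g}\;\delta^{i_1\cdots i_n}_{j_1\cdots j_n}\,h_{i_1}^{j_1}\,
  \nabla_{i_2}\nabla^{j_2}\psi\;
  R_{i_3i_4}{}^{j_3j_4}\cdots R_{i_{n-1}i_n}{}^{j_{n-1}j_n}\,dx
  +\int\psi\,Z^{ij}h_{ij}\,dx,
\]
where $c\ne0$ and $Z$ does not depend on $\psi$. Take $h$ with compact support
and $\psi=1$ near that support. The variation then vanishes by the
Gauss--Bonnet--Chern theorem, so $Z=0$.

Now $\nabla_i\nabla_j\psi=\partial_i\partial_j\psi-\Gamma^b_{ij}\partial_b\psi$,
and there are $k-1$ curvature factors. So each monomial of $E_{a,\gamma}$ has
factors of order $1$ or $2$, and total order at most $2k-1$. Hence
\begin{equation}\label{eq:euler}
  d_l\le\min\{2(l-1),\,2k-1\}.
\end{equation}

Consider the part of the coefficient of $\partial_b\psi$ that has degree $k-1$
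in $\nabla^2u$. It is linear in $\nabla u$. Evaluate it at $u=0$, choosing
$\nabla^2u$ so that the part of $R$ linear in $\nabla^2u$ is the curvature
tensor of the unit sphere. The result is a nonzero multiple of
$\Gamma^b_{ij}-\delta_{ij}\sum_m\Gamma^b_{mm}$, and the Christoffel symbols can
be prescribed freely through $\nabla u$. So $(2,\dots,2,1)$, with $k-1$ twos, is
a pattern. Therefore equality holds in \eqref{eq:euler} for $l\le k+1$, and
$e_k=1$.

The maximum of $d_l/l$ is $2-2/k$. For $k\ge3$ it is attained only at $l=k$, and
$e_k<2-2/k$. For $k=2$ it is attained at $l=2$ and $l=3$, and all conditions on
$q$ reduce to $q\le2$. So (a) says that $s\ge2-2/k$, with $q\le k$ in the case
of equality.

Finally, $\max_ld_l=n-1$. If $\tau=0$, then (b) says that $sp\ge n-1$. If
$\tau>0$, then $sp>n=p\kappa$, and (b) holds with strict inequalities.
\end{proof}

It remains to treat weak continuity.

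\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose that all the inequalities are strict. We claim that they remain strict
when $s$ is replaced by a slightly smaller $s'$. This is clear if
$\rho=-\infty$, since only finitely many $d_l$ are finite. Let $\rho\ge0$, so
that the finite values of $d_l-l\rho$ are integers bounded above. Then only
finitely many $l$ matter in $d_l<ls$, and the same is true in
$d_l<l\tau+p\kappa$ if $\tau>\rho$. If $\tau=\rho$, the latter condition reads
$\max_l(d_l-l\rho)<p(s-\rho)$, which also persists.

By Theorem~\ref{thm:main}, $T$ is continuous on
$F^{s'}_{p,q}\cap W^{\rho,\infty}$. By Proposition~\ref{prop:tl}(iii), a
sequence that is bounded in $X_{\loc}$ and converges in $\mathcal D'$ also
converges in $F^{s'}_{p,q,\loc}$. So $T$ is weakly continuous.

Conversely, let $T$ be weakly continuous. Then $T$ is continuous, so (a) and (b)
hold. Suppose that $d_l=ls$ or $d_l=l\tau+p\kappa$ for some $l$. For large
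$\lambda$, put
\[
  (\sigma,\omega)=(s,L)\ \text{ in the first case},\qquad
  (\sigma,\omega)=(\tau,\lambda^{p\kappa/n}/L)\ \text{ in the second},
\]
and let $f_i=\lambda^{-\sigma}w_{\xi_i,\lambda,\omega}$. These functions are
bounded in $X$ and in $W^{\rho,\infty}$, and
$\|f_i\|_{L^p}\asymp\lambda^{-s}\to0$. By \eqref{eq:w1},
$|\Lambda_l(f_1,\dots,f_l)|\asymp1$. Replace each $f_i$ by its real or imaginary
part so that $|\Lambda_l(f_1,\dots,f_l)|\gtrsim1$ still holds, and let
$\Phi_\lambda$ be the corresponding function \eqref{eq:Phi}. By weak continuity,
$\Phi_\lambda(t)\to I_\psi(u_0)$ for every $t$ as $\lambda\to\infty$.

A derivative of $\Phi_\lambda$ of positive order is given by a formula like
\eqref{eq:Lambda}, with $u_0$ replaced by $u_0+\sum_it_if_i\mathbf e_{a_i}$.
Expand its coefficients in the high variables. We obtain a finite sum of
integrals
\[
  \int b\,f_{i_1}\partial^{\alpha_2}f_{i_2}\cdots\partial^{\alpha_k}f_{i_k}\,dx,
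\]
where $b$ is bounded uniformly for $|t|\le1$, and either $k=1$ or
$(|\alpha_2|,\dots,|\alpha_k|)$ is a pattern. For $k\ge2$ such an integral is
$O(\lambda^{d_k-k\sigma}\omega^{-n})=O(1)$, by (a) in the first case and by (b)
in the second. For $k=1$ it is $O(\lambda^{-\sigma}\omega^{-n})=O(1)$, because
$s>0$ and $\tau+p\kappa>0$.

So the $\Phi_\lambda$ are bounded in $C^{l+1}$ on the unit ball and converge
pointwise to a constant. By the Arzel\`a--Ascoli theorem,
\[
  \Lambda_l(f_1,\dots,f_l)=\partial_{t_1}\cdots\partial_{t_l}\Phi_\lambda(0)\to0 .
\]
This contradiction shows that all the inequalities are strict.
\end{proof}

\end{document}
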